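\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\nsf}{\mathsf n}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Pc}{\mathcal P}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Koszul algebras of codimension two]{Koszul algebras of codimension two and matrix pencils}
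\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 16S37, 15A22}
\keywords{Koszul algebras, Betti numbers, LG-quadratic algebras, Kronecker-Weierstrass normal form.}

\begin{document}

\begin{abstract}
Let $I$ be an ideal of height two generated by $g$ quadrics in a polynomial ring $S$ over an algebraically closed field. We determine when $S/I$ is Koszul. In the essential case, the answer is read off from the Kronecker-Weierstrass normal form of a $2\times(g+1)$ matrix and the position of one distinguished column. As an application, every Koszul algebra of codimension two satisfies $\beta_i^S(S/I)\le\binom gi$ for all $i$. This answers a question of Avramov, Conca and Iyengar in codimension two. We also list all Koszul algebras of codimension two that are not LG-quadratic.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $k$ be a field, $S$ a standard graded polynomial ring over $k$, and $I\subseteq S$ an ideal minimally generated by $g$ quadrics. The ring $R=S/I$ is {\em Koszul} if the minimal free resolution of $k$ over $R$ is linear. It is {\em G-quadratic} if $I$ has a Gr\"obner basis of quadrics in some coordinates, and {\em LG-quadratic} if it is the quotient of a G-quadratic algebra by a regular sequence of linear forms. LG-quadratic algebras are Koszul; see the surveys \cite{Con}, \cite{CDR}. By the Taylor resolution of an initial ideal, they also satisfy
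\begin{equation}
\label{eq_ACI}
\beta_i^S(R)\le \binom gi \quad\text{for all $i$}.
\end{equation}
Avramov, Conca and Iyengar \cite[6.5]{ACI} asked whether \eqref{eq_ACI}, and in particular the bound $\pd_SR\le g$, holds for every Koszul algebra.

The answer is positive for $g\le3$ by Boocher, Hassanzadeh and Iyengar \cite{BHI}, for almost complete intersections by Mastroeni \cite{Mas}, and for $g=4$ by Mantero and Mastroeni \cite{MM1}. The last paper also covers ideals of height two and multiplicity at least two. Over an algebraically closed field, the Koszul algebras with $g\le 4$ are classified in \cite{MM2}, and they are all LG-quadratic. This pattern breaks at $g=5$. Conca's ring \cite[Example 1.20]{Con}
\begin{equation}
\label{eq_Conca}
k[a,b,c,d]/(ac,\ ad,\ ab-bd,\ a^2+bc,\ b^2),
\end{equation}
of codimension two and multiplicity one, is Koszul but not LG-quadratic. For arbitrary ideals of quadrics of height two, the sharp bound on the projective dimension is $2g-2$, by Huneke, Mantero, McCullough and Seceleanu \cite{HMMS}.

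In this paper we classify the Koszul algebras of codimension two, with no restriction on $g$. Unless stated otherwise, $k$ is algebraically closed, of any characteristic. The essential case is $I\subseteq\pp=(x,y)$, where $x,y$ are independent linear forms; in all other cases $R$ is LG-quadratic (Proposition \ref{other_primes}). Consider the vector space
\[
E=\left\{\binom ab: a,b\in S_1,\ xb-ya\in I\right\},
\]
which contains $e_0=\binom xy$. Let $X$ be a $2\times(g+1)$ matrix whose columns form a basis of $E$. As in \cite{HMMS}, we may view $I$ as the ideal of those $2$-minors of $X$ that involve the column $e_0$.

Our method comes from Nguyen, Thieu and Vu \cite{NTV}. They decided when the ideal of {\em all} $2$-minors of such a matrix defines a Koszul algebra, by splitting the matrix into the scroll, nilpotent and Jordan blocks of its Kronecker-Weierstrass normal form. They used Koszul filtrations in one direction and non-Koszul algebra retracts in the other. In our setting the blocks alone do not decide the Koszul property (Example \ref{ex_position}), and we must also keep track of $e_0$.

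Some terminology is needed; details are in Section \ref{background}. If a normal form has no nilpotent block, its {\em width} is the total length of its scroll blocks plus, for each eigenvalue, the largest length of a Jordan block with that eigenvalue. A normal form is {\em perfect} if it is a single nilpotent block, or if it has no nilpotent block and its Jordan blocks have distinct eigenvalues. A column has {\em type} $\lambda\in k$ if it has the form $\binom z{\lambda z}$, and type $\infty$ if it has the form $\binom 0z$. Our main technical result is the following.

\begin{thm}
\label{main}
Let $I\subseteq(x,y)$ be an ideal generated by quadrics. Let $X^\circ$ be obtained from a Kronecker-Weierstrass normal form of $X$ by deleting the nilpotent blocks of length $2$. Then $R=S/I$ is Koszul if and only if one of the following holds.
\begin{enumerate}
\item $X^\circ$ has no nilpotent block and has width at most $2$.
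\item The blocks can be grouped as $X^\circ=(B_1\mid\cdots\mid B_c\mid T)$ so that:
\begin{itemize}
\item either $c=1$ and $B_1$ is perfect with three columns, or $c\ge2$ and each $B_i$ is a nilpotent block of length $3$;
\item $T$ consists of Jordan blocks of length $1$, with $r\ge 0$ distinct eigenvalues $\lambda_1,\ldots,\lambda_r$, and for each $j$ the column space of $B_1$ contains a nonzero column $\varepsilon_j$ of type $\lambda_j$;
\item the components of $e_0$ in $B_1,\ldots,B_c$, together with $\varepsilon_1,\ldots,\varepsilon_r$, are linearly independent as vectors of $k^3$.
\end{itemize}
\end{enumerate}
\end{thm}

Note that $c+r\le3$ in (ii). The rings with $c=1$ are LG-quadratic, while those with $c=2,3$ form two explicit families. This leads to the main application.

\begin{thm}
\label{application}
Let $I\subseteq S$ be an ideal of height two, minimally generated by $g$ quadrics, and let $R=S/I$.
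\begin{enumerate}
\item Over any field, if $R$ is Koszul then $\beta_i^S(R)\le\binom gi$ for all $i$.
\item Over an algebraically closed field, $R$ is Koszul but not LG-quadratic if and only if $I$ has one of the forms
\begin{gather}
W\pp+xL+(x^2-yu_1,\ xy-yu_2,\ y^2-y\ell), \label{eq_two}\\
W\pp+x(u_1,u_2,u_3)+(x^2-yu_1,\ xy-yu_2,\ y^2-yu_3,\ y^2-xv,\ yv). \label{eq_three}
\end{gather}
Here $\pp=(x,y)$, $W=(w_1,\ldots,w_d)$ and $L=(u_1,u_2,z_1,\ldots,z_s)$ with $d,s\ge0$. The forms $x,y,u_i,v,w_i,z_i$ that occur are linear and independent, and $\ell\in L$ is a linear form, possibly zero.
\end{enumerate}
\end{thm}

Conca's ring is the case $d=s=0$, $\ell=0$ of \eqref{eq_two}. The ring \eqref{eq_three} with $d=0$, defined by eight quadrics in six variables, appears to be new. It has no Koszul filtration (Remark \ref{no_filtration}), so its Koszulness needs a different argument. We do not address \eqref{eq_ACI} in codimension three or more.

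Section \ref{background} collects the facts on matrix pencils and Koszul algebras that we use. Section \ref{sect_matrix} relates $R$ to the cokernel of $X$. Sections \ref{sufficient} and \ref{necessary} prove the two implications of Theorem \ref{main}. The key to the second is Lemma \ref{key}, which turns a condition on the syzygies of $I$ into a condition on the position of $e_0$. Theorem \ref{application} is proved in Section \ref{sect_application}.

\section{Background}
\label{background}

\subsection{Kronecker-Weierstrass normal forms}
After column operations and a change of variables, a matrix of linear forms with two rows becomes a concatenation of blocks in disjoint sets of variables; see \cite[Chapter 19]{BCS}. There are {\em scroll blocks} of length $n\ge1$ and {\em nilpotent blocks} of length $m\ge 1$,
\[
\begin{pmatrix}z_1&z_2&\cdots&z_n\\ z_2&z_3&\cdots&z_{n+1}\end{pmatrix},\qquad
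\begin{pmatrix}0&z_1&\cdots&z_{m-1}\\ z_1&z_2&\cdots&0\end{pmatrix},
\]
and {\em Jordan blocks} of length $p\ge 1$ with eigenvalue $\lambda\in k$,
\[
\begin{pmatrix}z_1&\cdots&z_{p-1}&z_p\\ z_2+\lambda z_1&\cdots&z_p+\lambda z_{p-1}&\lambda z_p\end{pmatrix}.
\]
Exchanging the rows of a Jordan block with eigenvalue $0$ gives one with eigenvalue $\infty$. Row operations move the eigenvalues by M\"obius transformations and preserve the kinds and lengths of the blocks. For the matrix $X$ of an ideal, a row operation amounts to a change of the generators $x,y$ of $\pp$.

All our matrices have linearly independent columns, so nilpotent blocks of length $1$ do not occur. We write $E_M$ for the column space of $M$. A {\em morphism} $M\to M'$ is a linear substitution of variables that carries $E_M$ into $E_{M'}$. Morphisms form a vector space. The projection of a normal form onto some of its blocks is a morphism.

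The nilpotent block of length $3$ plays a special role. We denote it by $\nsf$, and its columns by
\[
\nsf_0=\binom0u,\qquad \nsf_1=\binom uv,\qquad \nsf_2=\binom v0 .
\]
It has a nonzero column of each type, unique up to a scalar, and these columns span $E_\nsf$.

For a monic $f\in k[t]$, put $\Ac=k[t]/(f)$. Let $T_f$ be the matrix whose space of linear forms is $\Ac$ and whose column space is $\{\binom a{ta}:a\in\Ac\}$. It has one Jordan block of length $p$ and eigenvalue $\lambda$ for each primary factor $(t-\lambda)^p$ of $f$. Multiplication by any element of $\Ac$ is a morphism $T_f\to T_f$, and the column space is a free $\Ac$-module of rank one. After a row operation, every perfect matrix made of Jordan blocks is some $T_f$.

\begin{lem}
\label{blocks}
\begin{enumerate}
\item A scroll block of length $n\ge\deg f$ has a morphism to $T_f$ that is surjective on columns.
\item If $\deg f\le3$, there is a morphism $T_f\to\nsf$ that is injective on columns. If $\deg f\le2$, it is also injective on linear forms.
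\item Each column in $E_\nsf\setminus k\nsf_0$ lies in the image of such a morphism with $\deg f=2$.
\end{enumerate}
\end{lem}
\begin{proof}
The scroll block has column space $\{\binom a{ta}:a\in k[t],\ \deg a<n\}$, and reduction modulo $f$ gives (i). Let $\alpha\colon\Ac\to k$ be the coefficient of $t^{\deg f-1}$; the form $\alpha(ab)$ is nondegenerate. The substitution $a\mapsto\alpha(ta)u+\alpha(a)v$ sends $\binom a{ta}$ to $\alpha(t^2a)\nsf_0+\alpha(ta)\nsf_1+\alpha(a)\nsf_2$, which proves (ii). For $f=t^2+f_1t+f_0$, the image consists of the columns $\sum\gamma_i\nsf_i$ with $\gamma_0+f_1\gamma_1+f_0\gamma_2=0$. This proves (iii).
\end{proof}

Let $\Delta(e,e')$ be the determinant of two columns. For a matrix $M$ over $S$, define $\partial\colon\bigwedge^3E_M\to S_2\otimes E_M$ by
\[
\partial(e\wedge e'\wedge e'')=\Delta(e',e'')\otimes e-\Delta(e,e'')\otimes e'+\Delta(e,e')\otimes e''.
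\]
Its image lies in the kernel of $M\colon S\otimes E_M\to S^2$. We write $(\ker M)_j$ for the part of this kernel in $S_j\otimes E_M$.

\begin{lem}
\label{BR}
If $B$ is perfect with $e\ge3$ columns, then $(\ker B)_1=0$, and $\partial\colon\bigwedge^3E_B\to(\ker B)_2$ is bijective.
\end{lem}
\begin{proof}
The zero set of $I_2(B)$ is the union of the zero sets of the nonzero combinations of the two rows. For a nilpotent block, each such combination spans all $e-1$ variables. Otherwise its entries span a space of dimension $e$, except for finitely many points of $\mathbb P^1$, where the dimension is $e-1$. So $I_2(B)$ has height at least $e-1$. Hence the Buchsbaum-Rim complex is the minimal resolution of $\coker B$ \cite[Theorem A2.10]{Eis}.
\end{proof}

\subsection{Regularity and Hilbert series}
For a graded module $N$ over a standard graded algebra $Q$, put $\reg_QN=\sup\{j-i:\Tor_i^Q(N,k)_j\ne0\}$. For an $S$-module $N$, put $\Pc_N(t)=\sum_i\beta_i^S(N)t^i$, and write its Hilbert series as $K_N(t)/(1-t)^{\dim S}$. We use the following known facts.

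\begin{lem}
\label{known}
\begin{enumerate}
\item \textup{(\cite[Section 3.1]{CDR})} Let $Q\to R$ be a surjection of standard graded algebras. If $Q$ is Koszul and $\reg_QR\le1$, then $R$ is Koszul. If the kernel is generated by a regular sequence of linear forms, then $R$ is Koszul if and only if $Q$ is.
\item \textup{(\cite[Proposition 1.4]{OHH})} A graded algebra retract of a Koszul algebra $Q$ is Koszul and has a linear resolution over $Q$.
\item \textup{(\cite[3.2]{Sta})} Linear forms $l_1,\ldots,l_n$ are a regular sequence on $R$ if and only if the Hilbert series of $R/(l_1,\ldots,l_n)$ is $(1-t)^n$ times that of $R$.
\item \textup{(\cite{BS})} An ideal of quadrics with a linear resolution has a quadratic reverse lexicographic Gr\"obner basis in general coordinates.
\end{enumerate}
\end{lem}

\subsection{Koszul filtrations}
A {\em Koszul filtration} of $R$ is a family of ideals generated by linear forms, containing $0$ and the graded maximal ideal $\mm$, with the following property: each nonzero member $\mathfrak a$ contains a member $\mathfrak b\ne\mathfrak a$ such that $\mathfrak a/\mathfrak b$ is cyclic and $\mathfrak b:\mathfrak a$ is again a member. By Conca, Trung and Valla \cite{CTV}, a ring with a Koszul filtration is Koszul.

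\subsection{Two obstructions to the Koszul property}
The necessary condition rests on two results from the literature.

\begin{lem}[{Mastroeni \cite[Proposition 2.8]{Mas}}]
\label{Mastroeni}
If $S/I$ is Koszul, then the syzygy module of the quadrics generating $I$ is generated by linear syzygies and Koszul syzygies.
\end{lem}

\begin{lem}[{Mantero and Mastroeni \cite[Theorem 3.6(c), Lemma 3.9]{MM2}}]
\label{MM}
In every characteristic, the ring
\[
k[x,y,a_1,a_2,b_1,b_2]/(xb_1,\ xb_2,\ xa_1-yb_1,\ xa_2-yb_2)
\]
is not Koszul.
\end{lem}

\section{The matrix of an ideal of quadrics}
\label{sect_matrix}

Let $I\subseteq\pp=(x,y)$, and let $E$, $X$, $e_0$ be as in the introduction. Cokernels are taken to be generated in degree $0$.

\begin{lem}
\label{coker}
Let $N=\coker X$. Then $N(-1)\cong\pp/I$, and $\ker X$ is isomorphic to the syzygy module of $I$. Under this isomorphism, $\partial(e_0\wedge\bigwedge^2E)$ corresponds to the span of the Koszul syzygies. Hence $I$ has a linear resolution if and only if $N$ does, and
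\[
\Pc_N=\Pc_R+1+t,\qquad K_R=(1-t)^2+tK_N .
\]
\end{lem}
\begin{proof}
The map $S^2\to\pp$, $\binom ab\mapsto xb-ya$, is onto with kernel $Se_0$. It sends a basis $e_0,e_1,\ldots,e_g$ of $E$ to $0,q_1,\ldots,q_g$, where the $q_i=\Delta(e_0,e_i)$ minimally generate $I$. So forgetting the coordinate of $e_0$ identifies $\ker X$ with the syzygies of the $q_i$. It sends $\partial(e_0\wedge e_i\wedge e_j)$ to the Koszul syzygy of $q_i$ and $q_j$. The remaining assertions follow.
\end{proof}

\begin{ex}
\label{ex_position}
The ideals $(xa,xz,yb,yw)$ and $(xy,xz,yw,xa-yb)$ have matrices
\[
\left(\begin{array}{c|c|c|c|c}x&0&b&0&w\\ y&a&0&z&0\end{array}\right),\qquad
\left(\begin{array}{c|c|c|c|c}b&0&x&0&w\\ a&y&0&z&0\end{array}\right).
\]
These agree up to renaming the variables. In both, the first three columns form $B_1$, and $\varepsilon_1,\varepsilon_2$ are the second and third columns. For the first ideal, $e_0$ is the first column and $R$ is Koszul. For the second, $e_0=\varepsilon_1+\varepsilon_2$ and $R$ is not Koszul, as found in \cite{MM2}.
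\end{ex}

Call a matrix {\em narrow} if it has a normal form consisting of nilpotent blocks of length $2$ and a matrix $M_0$ of width at most $2$ without nilpotent blocks. Let $W$ be the ideal generated by the variables of the nilpotent blocks. After a row operation, $M_0$ is of one of four kinds.
\begin{itemize}
\item[(A)] It consists of scroll blocks of total length $2$.
\end{itemize}
In the other three kinds, its columns are $\binom0z$, for $z$ in a basis of the linear forms of a linear ideal $L$, together with $\binom{b_1}{a_1},\ldots,\binom{b_h}{a_h}$, where the $b_i$ are independent.
\begin{itemize}
\item[(B)] All $a_i$ are zero, and the $b_i$ are independent modulo $L$.
\item[(C)] $h=1$, and $a_1,b_1$ are independent modulo $L$.
\item[(D)] $h\ge1$, the $b_i$ lie in $L$, and the $a_i$ are independent modulo $L$. Here $h$ is the number of Jordan blocks of length $2$.
\end{itemize}

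\begin{lem}
\label{narrow}
If $M$ is narrow, then $N=\coker M$ has a linear resolution. The annihilator of the class in $N$ of a column $\binom pq$ of linear forms is $S$, or is generated by linear forms, or equals $W+I_2(M_0)$. It equals $W+I_2(M_0)$ if $p,q$ are two variables not occurring in $M$.
\end{lem}
\begin{proof}
The nilpotent blocks impose exactly the relations $WN=0$, so we may work over $S/W$ and assume $W=0$. In case (A), the determinant $\delta$ is irreducible. Thus $N$ has a linear resolution of length one, it is killed by $\delta$, and its only associated prime is $(\delta)$. The assertions follow.

In the other cases, let $f_1,f_2$ be the generators of $N$, and put $\mathfrak b=(b_1,\ldots,b_h)$. The relations are $Lf_2=0$ and $b_if_1+a_if_2=0$. If $\sum r_ib_i=0$, then $(r_i)$ is a combination of Koszul relations, so $\sum r_ia_i\in L$ in each case. Hence $Sf_2\cong S/L$ and $N/Sf_2\cong S/\mathfrak b$, and $N$ has a linear resolution.

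If $p\in\mathfrak b$, then $pf_1+qf_2\in Sf_2$ has annihilator $L$ or $S$. Otherwise its annihilator is
\[
\Big\{\sum r_ib_i:\ \sum r_i(b_iq-a_ip)\in L\Big\}.
\]
This equals $\mathfrak b$ if $q\in L$ in case (B), if $b_1q-a_1p\in L$ in case (C), and if $p\in L$ in case (D). In the remaining situations it equals $\mathfrak bL$ in cases (B) and (C), and $\mathfrak bL+(a_ib_j-a_jb_i)_{i<j}$ in case (D). These ideals are $I_2(M_0)$.
\end{proof}

\begin{prop}
\label{deform}
Suppose that $X=(e_0\mid M)$ with $M$ narrow. Let $\tilde x,\tilde y$ be new variables, and put
\[
\tilde R=S[\tilde x,\tilde y]\Big/\Big(\tilde xb-\tilde ya:\tbinom ab\in E_M\Big).
\]
Then either $I$ has a linear resolution, or $\tilde x-x,\tilde y-y$ is a regular sequence on $\tilde R$ with quotient $R$.
\end{prop}
\begin{proof}
With $\mathfrak a=\ann_{\coker M}(e_0)$, there is an exact sequence
\[
0\to(S/\mathfrak a)(-1)\to\coker M\to\coker X\to0 .
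\]
If $\mathfrak a$ is $S$ or is generated by linear forms, then $\coker X$ has a linear resolution. Otherwise $\mathfrak a=W+I_2(M_0)$ by Lemma \ref{narrow}, and the same holds for the column $\binom{\tilde x}{\tilde y}$. Then $K_R=K_{\tilde R}$ by Lemma \ref{coker}, and Lemma \ref{known}(iii) applies.
\end{proof}

We now make the cases $c\ge2$ of Theorem \ref{main} explicit.

\begin{lem}
\label{explicit}
Condition \textup{(ii)} of Theorem \ref{main} holds with $c=2$, respectively $c=3$, if and only if $I$ has the form \eqref{eq_two}, respectively \eqref{eq_three}, for suitable generators $x,y$ of $\pp$.
\end{lem}
\begin{proof}
Let $u_i,v_i$ be the variables of $B_i$, let $z_j$ be those of $T$, and let $W$ be generated by those of the nilpotent blocks of length $2$. If $c=2$, then $r\le1$. After a row operation, $\nsf_0$ is independent of the two components of $e_0$, and the columns of $T$ are $\binom0{z_j}$. If $c=3$, then $T$ is empty. In both cases
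\begin{equation}
\label{eq_uv}
I=W\pp+x(z_1,\ldots,z_s)+\sum_{i=1}^c(xu_i,\ xv_i-yu_i,\ yv_i).
\end{equation}
Replacing the pairs $(u_i,v_i)$ by linear combinations of them acts on the components of $e_0$ by an arbitrary element of $\mathrm{GL}_c(k)$. For $c=2$ we may thus take the components to be $\nsf_2,\nsf_1$ modulo $\nsf_0$, and for $c=3$ to be $\nsf_2,\nsf_1,\nsf_0$. Then, modulo $W$,
\[
x\equiv v_1+u_2,\qquad y\equiv v_2+\ell,
\]
where $\ell\in L$ if $c=2$, and $\ell=u_3$ if $c=3$. Eliminating $v_1$ and $v_2$ from \eqref{eq_uv} gives \eqref{eq_two}, or \eqref{eq_three} with $v=v_3$. Conversely, the substitution $v_1=x-u_2$, $v_2=y-\ell$ turns these ideals into \eqref{eq_uv}.
\end{proof}

\section{The sufficient condition}
\label{sufficient}

We use Gr\"obner bases for $c=1$, a Koszul filtration for $c=2$, and a computation in a quadratic dual algebra for $c=3$.

\subsection{The LG-quadratic cases}

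\begin{prop}
\label{LG}
If $X$ satisfies condition \textup{(i)} of Theorem \ref{main}, or condition \textup{(ii)} with $c=1$, then $R$ is LG-quadratic.
\end{prop}
\begin{proof}
Under (i), $X$ is narrow. So $I$ has a linear resolution, and Lemma \ref{known}(iv) applies.

Assume (ii) with $c=1$. Choose a plane in $E_{B_1}$ that contains $\varepsilon_1,\ldots,\varepsilon_r$ but not the component of $e_0$. Let $B'$ be a matrix with this column space, and let $M$ consist of the nilpotent blocks of length $2$, of $B'$ and of $T$. Then $E=ke_0\oplus E_M$. Either $B'$ is a nilpotent block of length $2$, or it has no nilpotent block and the $\lambda_j$ are among its eigenvalues. In both cases $M$ is narrow, with at most one Jordan block of length $2$. By Proposition \ref{deform}, it suffices to show that $\tilde R$ is LG-quadratic.

In case (A), replace the entries of $M_0$ by four distinct variables. In case (D), where $h=1$, replace $b_1$ in the column $\binom{b_1}{a_1}$ by a new variable, which leads to case (C). By the proof of Lemma \ref{narrow}, these changes preserve the polynomials $K$ of $\coker M$ and of the quotient by $W+I_2(M_0)$. So they preserve $K_{\tilde R}$. By Lemma \ref{known}(iii), and dropping the tildes, we are reduced to the ideals
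\begin{gather*}
W\pp+xL+y(b_1,\ldots,b_h),\qquad W\pp+xL+(xa_1-\underline{yb_1}),\\
W\pp+(\underline{xa_1}-yb_1,\ xa_2-\underline{yb_2}),
\end{gather*}
in which all the letters are distinct variables. Take a term order with the underlined leading terms. The only nonzero S-polynomials of pairs with non-coprime leading terms are monomials in $W\pp$. So the generators form a Gr\"obner basis.
\end{proof}

For $c\ge2$, the next lemma lets us assume $W=0$. Variables that do not occur in $I$ can also be discarded.

\begin{lem}
\label{add_w}
If $I\subseteq\pp$ and $R$ is Koszul, then $R[w]/(wx,wy)$ is Koszul.
\end{lem}
\begin{proof}
The polynomial ring $S/\pp$ is a retract of $R$. So $\pp R$ has a linear resolution over $R$ by Lemma \ref{known}(ii). Hence $w\pp R[w]$ has a linear resolution over $R[w]$, and Lemma \ref{known}(i) applies.
\end{proof}

\subsection{Two nilpotent blocks of length three}
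The following filtration extends Conca's argument for the ring \eqref{eq_Conca}; see \cite[Example 3.8]{Con}.

\begin{prop}
\label{two}
Let $S=k[x,y,u_1,u_2,z_1,\ldots,z_s]$ and let $I$ be the ideal \eqref{eq_two} with $W=0$. Write $l_1,\ldots,l_{s+2}$ for the sequence $z_1,\ldots,z_s,u_1,u_2$, and put $L_j=(l_1,\ldots,l_j)\subseteq R$. Then the ideals $L_j$ and $L_j+(x)$, for $0\le j\le s+2$, together with $\mm$, form a Koszul filtration of $R$.
\end{prop}
\begin{proof}
We have $xL=0$ and $R/L=k[x,y]/(x,y)^2$. Inspection of the generators of $I$ shows that $x^2,xy$ are independent in $R$. Moreover, $I+(x)=(x)+y(u_1,u_2,y-\ell)$. Therefore
\begin{equation}
\label{eq_pieces}
xR\cong(R/L)(-1),\qquad \pp R/xR\cong\big(S/(x,u_1,u_2,y-\ell)\big)(-1).
\end{equation}
For $j\le s$, the ring $R/L_j$ has the same form as $R$, and
\[
R/L_{s+1}=k[x,y,u_2]/(xu_2,\ x^2,\ xy-yu_2,\ y^2-y\ell),
\]
in which $xy\neq0$. It follows that $L_j:x$ equals $L$ for $j\le s$, equals $L+(x)$ for $j=s+1$, and equals $\mm$ for $j=s+2$. Also $(L+(x)):y=\mm$.

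It remains to prove $L_{j-1}:l_j=L_{j-1}+(x)$. Work in $R/L_{j-1}$. The annihilator of $l_j$ contains $x$. It is contained in $(x,y)$, because the quotient by $(x,y)$ is a domain in which $l_j\ne0$. If $j\le s$, then $l_j$ is regular on $(x,y)/(x)$ by \eqref{eq_pieces}. If $j>s$, then $(x,y)/(x)=ky$, and $yl_j$ is the nonzero element $x^2$ or $xy$. In both cases the annihilator is $(x)$.
\end{proof}

\subsection{Three nilpotent blocks of length three}

\begin{prop}
\label{three}
The ring defined by \eqref{eq_three} with $W=0$ is Koszul.
\end{prop}
\begin{proof}
By \eqref{eq_uv}, we have $R=k[u_1,u_2,u_3,v_1,v_2,v_3]/\sum_i(xu_i,\,xv_i-yu_i,\,yv_i)$, where $x=v_1+u_2$ and $y=v_2+u_3$. Put $P=\pp R$. By Lemma \ref{coker}, $P_2$ has basis $p_i=xv_i=yu_i$ for $i=1,2,3$. These elements are killed by all $u_j$ and $v_j$, so
\begin{equation}
\label{eq_P}
P=P_1\oplus P_2,\qquad x^2=p_1,\quad xy=p_2,\quad y^2=p_3 .
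\end{equation}

{\bf Step 1}: reduction to the injectivity of a matrix. The Koszul algebra
\[
Q=\frac{k[\tilde x,u_1,u_2,u_3]}{\tilde x(u_1,u_2,u_3)}\otimes_k\frac{k[\tilde y,v_1,v_2,v_3]}{\tilde y(v_1,v_2,v_3)}
\]
maps onto $R$ by $\tilde x\mapsto x$, $\tilde y\mapsto y$. The ring $R/P\cong k[u_1,u_2,u_3,v_3]$ is a retract of $Q$, so $\reg_QR/P=0$. By Lemma \ref{known}(i), it suffices to show that $P$ has a linear resolution over $Q$.

Let $\xi,\mu_i,\eta,\nu_i$ be the basis dual to $\tilde x,u_i,\tilde y,v_i$. The algebra $D=\Ext_Q(k,k)$ is the quadratic dual of $Q$ \cite[Chapter 2]{PP}. Explicitly, $D=G\otimes F$. Here $F$ is the free product of $k[\xi]/(\xi^2)$ and the exterior algebra on the $\mu_i$, and $G$ is the free product of $k[\eta]/(\eta^2)$ and the exterior algebra on the $\nu_i$. The generators of $F$ anticommute with those of $G$.

Apply $\Ext_Q(-,k)$ to $0\to P_2\to P\to P_1\to0$. The connecting map $D\otimes P_2^*\to D\otimes P_1^*$ is induced by the multiplication $Q_1\otimes P_1\to P_2$. By \eqref{eq_P}, up to sign it is right multiplication on row vectors by
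\[
\Phi=\begin{pmatrix}\xi+\nu_1&\mu_1\\ \eta+\nu_2&\xi+\mu_2\\ \nu_3&\eta+\mu_3\end{pmatrix}\colon D^3\to D^2 .
\]
If $\Phi$ is injective, then $\Ext_Q^i(P,k)$ is a quotient of $\Ext_Q^i(P_1,k)$ for all $i$, and $P$ has a linear resolution.

{\bf Step 2}: the equations of the kernel. Suppose that $b=(b_1,b_2,b_3)$ is nonzero and homogeneous, with $b\Phi=0$. If $\eta b\ne0$, replace $b$ by $\eta b$. Otherwise the entries of $b$ already lie in $\eta D$. So we may assume $b_i\in\eta D$.

The algebra $F$ has a basis of words in which $\xi$ alternates with nonconstant exterior monomials in the $\mu_i$. Let $F^+$ be the span of the words that end in such a monomial. The following facts can be read from this basis:
\begin{itemize}
\item $F\xi\cap F^+=0$, and right multiplication by $\xi$ is injective on $F^+$;
\item $f\mu_1=0$ if and only if $f\in F\mu_1$;
\item if $f\in F^+$ and $f\xi\mu_3\in F\mu_1$, then $f=0$, and likewise with $\mu_1,\mu_3$ exchanged.
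\end{itemize}

Below, $\lambda$ denotes an exterior monomial in the $\nu_i$, and $\emptyset$ denotes the constant one. A {\em node} is a word $\gamma=\eta\lambda_1\eta\cdots\lambda_n\eta$ with $n\ge0$ and all $\lambda_j\ne\emptyset$. Its {\em children} are the nodes $\gamma\lambda\eta$ with $\lambda\neq\emptyset$. The nodes form a tree with root $\eta$, and $\eta D=\bigoplus_{\gamma,\lambda}\gamma\lambda F$. Write
\[
b_i=\sum_\gamma\gamma\,b_i(\gamma),\qquad b_i(\gamma)=\sum_\lambda\lambda\,b_i^\lambda(\gamma),\qquad b_i^\lambda(\gamma)\in F,
\]
and put
\begin{align*}
\varphi(\gamma)&=b_1(\gamma)(\xi+\nu_1)+b_2(\gamma)\nu_2+b_3(\gamma)\nu_3,\\
\psi(\gamma)&=b_1(\gamma)\mu_1+b_2(\gamma)(\xi+\mu_2)+b_3(\gamma)\mu_3 .
\end{align*}
The $b_i^\lambda(\gamma)$ are homogeneous, so moving $\eta$ or $\nu_j$ past them only changes signs. Since $\gamma\eta=0$, the equation $b\Phi=0$ says that $\varphi(\eta)=\psi(\eta)=0$ and
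\begin{equation}
\label{eq_tree}
\varphi(\gamma\lambda\eta)=\pm b_2^\lambda(\gamma),\qquad\psi(\gamma\lambda\eta)=\pm b_3^\lambda(\gamma)\qquad(\lambda\ne\emptyset).
\end{equation}
In particular, $\varphi(\gamma)$ and $\psi(\gamma)$ lie in $F$ for every node $\gamma$.

{\bf Claim}: For every node $\gamma$ we have $\varphi(\gamma)=0$, and $\psi(\gamma)=f_1\xi\mu_1+f_3\xi\mu_3$ for some $f_1,f_3\in F^+$. If $f_1=0$, then $b(\delta)=0$ for $\delta=\gamma$ and for all descendants $\delta$ of $\gamma$.

At the root we have $\psi(\eta)=0$, which forces $f_1=0$. So the claim implies $b=0$, a contradiction.

{\bf Step 3}: proof of the claim. The claim is trivial for nodes whose degree exceeds that of $b$. So fix $\gamma$, assume the claim for its children, and drop $\gamma$ from the notation. By \eqref{eq_tree}, for $\lambda\ne\emptyset$ we have
\[
b_2^\lambda=0,\qquad b_3^\lambda=f_1^\lambda\xi\mu_1+f_3^\lambda\xi\mu_3,\qquad f_1^\lambda,f_3^\lambda\in F^+,
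\]
and $f_1^\lambda=0$ implies that $b$ vanishes at the child $\gamma\lambda\eta$ and at its descendants.

The coefficient of $\lambda\ne\emptyset$ in $\psi$ is zero, that is, $b_1^\lambda\mu_1+b_3^\lambda\mu_3=0$. Thus $b_1^\lambda\mu_1=f_1^\lambda\xi\mu_3\mu_1$, and so $b_1^\lambda\in f_1^\lambda\xi\mu_3+F\mu_1$. Consequently,
\begin{equation}
\label{eq_one}
b_1^\lambda\in F^+,\qquad\text{and}\qquad b_1^\lambda=0\ \Longrightarrow\ f_1^\lambda=0\qquad(\lambda\ne\emptyset).
\end{equation}

If $\deg\lambda\ge2$, the coefficient of $\lambda$ in $\varphi$ is the sum of $b_1^\lambda\xi$ and an element of $F^+$. Both summands must vanish, so $b_1^\lambda=0$. The vanishing of the second summand for $\lambda=\nu_1\nu_2$ and for $\lambda=\nu_1\nu_3$ gives
\begin{equation}
\label{eq_deg2}
b_1^{\nu_2}=0,\qquad b_1^{\nu_3}=\pm b_3^{\nu_1}.
\end{equation}
The coefficients of $\nu_1,\nu_2,\nu_3$ in $\varphi$ give
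\begin{equation}
\label{eq_deg1}
b_i^\emptyset=\pm b_1^{\nu_i}\xi\qquad(i=1,2,3).
\end{equation}
In particular $b_2^\emptyset=0$. Hence $\varphi=b_1^\emptyset\xi=0$ and
\[
\psi=b_1^\emptyset\mu_1+b_3^\emptyset\mu_3=\pm b_1^{\nu_1}\xi\mu_1\pm b_1^{\nu_3}\xi\mu_3 .
\]
This is the first assertion, with $f_1=\pm b_1^{\nu_1}$.

Suppose that $b_1^{\nu_1}=0$. Then $f_1^{\nu_1}=0$ by \eqref{eq_one}, so $b$ vanishes at the child $\gamma\nu_1\eta$. Therefore $b_3^{\nu_1}=0$ by \eqref{eq_tree}, and $b_1^{\nu_3}=0$ by \eqref{eq_deg2}. Now $b_1^\lambda=0$ for all $\lambda\ne\emptyset$. By \eqref{eq_one}, $b$ vanishes at all descendants of $\gamma$. By \eqref{eq_tree} and \eqref{eq_deg1}, it vanishes at $\gamma$ as well.
\end{proof}

\begin{proof}[Proof of the sufficient condition in Theorem \ref{main}]
Proposition \ref{LG} covers (i), and (ii) with $c=1$. For $c\ge2$, combine Lemmas \ref{explicit} and \ref{add_w} with Propositions \ref{two} and \ref{three}.
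\end{proof}

\section{The necessary condition}
\label{necessary}

Let $\Kc\subseteq\bigwedge^3E^*$ be the span of all forms $h^*\omega$, where $h\colon X\to B$ is a morphism to a perfect matrix with at least three columns and $\omega\in\bigwedge^3E_B^*$.

\begin{lem}
\label{trivector}
If $\Kc\ne0$, then $I$ does not have a linear resolution. If $R$ is Koszul, then no nonzero element of $\Kc$ vanishes on $e_0\wedge\bigwedge^2E$.
\end{lem}
\begin{proof}
A morphism $h\colon X\to B$ induces a map $\ker X\to\ker B$ that commutes with $\partial$. By Lemma \ref{BR}, this map kills $(\ker X)_1$, and $\omega$ defines a linear form on $(\ker B)_2$. So for each $\theta\in\Kc$ there is a linear form $\tilde\theta$ on $(\ker X)_2$ that vanishes on $S_1(\ker X)_1$ and satisfies $\tilde\theta\circ\partial=\theta$. If $\theta\ne0$, then $\ker X$ is not generated by $(\ker X)_1$. If $R$ is Koszul, Lemmas \ref{Mastroeni} and \ref{coker} give
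\[
(\ker X)_2=S_1(\ker X)_1+\partial\big(e_0\wedge{\textstyle\bigwedge^2}E\big),
\]
which proves the second assertion.
\end{proof}

\begin{lem}
\label{key}
Assume that $R$ is Koszul. Let $B$ be perfect with three columns. Let $Y$ be either a perfect matrix made of Jordan blocks, possibly empty, or a scroll block of length $1$. Let $\iota\colon Y\to B$ be a morphism that is injective on columns. If $\pi\colon X\to B$ and $\rho\colon X\to Y$ are morphisms such that $(\pi,\rho)\colon E\to E_B\oplus E_Y$ is onto, then $\pi(e_0)\notin\iota(E_Y)$.
\end{lem}
\begin{proof}
After a row operation, either $Y=T_f$ and we put $\Ac=k[t]/(f)$, or $Y$ is a scroll block and we put $\Ac=k$. In both cases $\Ac$ acts on $Y$ by morphisms, and $E_Y\cong\Ac$ as a module. Identify $E_Y$ with its image, choose a complement $E_B=E_Y\oplus E'$, and write $\pi=(\pi',\pi'')$ accordingly. Fix bases of $E_Y$ and $E'$. For a linear map $h$ from $E$ to one of these spaces, let $\det h$ be the wedge product of its coordinates. For $a,b\in\Ac$, put
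\[
\theta_{a,b}=\det(a\pi'+b\rho)\wedge\det\pi''\in{\textstyle\bigwedge^3}E^* .
\]
If $a$ is a unit, then $\theta_{a,b}$ is a scalar multiple of the pullback of a volume form on $E_B$ under the morphism $\pi+\iota a^{-1}b\rho$. So it lies in $\Kc$. The units are Zariski dense in $\Ac$, hence $\theta_{a,b}\in\Kc$ for all $a,b$.

Suppose that $\pi''(e_0)=0$. The ring $\Ac$ is a product of rings $k[t]/(t^p)$, and in each factor one of any two elements divides the other. So there are $a,b$ that generate the unit ideal and satisfy $a\pi'(e_0)+b\rho(e_0)=0$. The map $(a\pi'+b\rho,\pi'')\colon E\to E_B$ is then onto and kills $e_0$. Thus $\theta_{a,b}$ is nonzero and vanishes on $e_0\wedge\bigwedge^2E$, contrary to Lemma \ref{trivector}.
\end{proof}

\begin{proof}[Proof of the necessary condition in Theorem \ref{main}]
Assume that $R$ is Koszul, and fix a normal form of $X$.

{\bf Step 1}: no set of blocks forms a perfect matrix $B$ with four or more columns. Otherwise, let $h$ be the projection onto $B$. The annihilator of $h(e_0)$ in $E_B^*$ has dimension at least $3$. A nonzero element $\omega$ of its third exterior power gives a form $h^*\omega$ that contradicts Lemma \ref{trivector}. Hence all nilpotent blocks of $X^\circ$ have length $3$, and the remaining blocks of $X^\circ$ form a matrix of width at most $3$.

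{\bf Step 2}: $X^\circ$ does not have both a nilpotent block and a scroll block. Suppose that it does, let $\pi$ be the projection onto the nilpotent block $\nsf$, and let $n$ be the length of the scroll block. If $n=1$, take the scroll block as $Y$. It can be mapped onto any column of $E_\nsf$, so we can arrange $\pi(e_0)\in\iota(E_Y)$. If $n\ge2$, we may assume after a row operation that $\pi(e_0)$ is not a nonzero multiple of $\nsf_0$. By Lemma \ref{blocks}, the scroll block maps onto some $Y=T_f$ with $\deg f=2$ and $\pi(e_0)\in\iota(E_Y)$. In both cases Lemma \ref{key} is contradicted.

{\bf Step 3}: the position of $e_0$. Assume that (i) fails. If $X^\circ$ has nilpotent blocks, call them $B_1,\ldots,B_c$. Otherwise $X^\circ$ has width $3$. In that case put $c=1$, and let $B_1$ consist of all scroll blocks and one longest Jordan block for each eigenvalue. In both cases the remaining blocks are Jordan blocks; they form $T$.

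Let $Y$ consist of one longest block of $T$ for each eigenvalue of $T$, and let $\rho$ be the projection onto $Y$. There is a morphism $\iota\colon Y\to B_1$ that is injective on columns. For $B_1=\nsf$ this is Lemma \ref{blocks}(ii), after a row operation. Otherwise, map each block of $Y$ onto the last columns of the block of $B_1$ with the same eigenvalue.

Apply Lemma \ref{key} to each nonzero linear combination $\pi$ of the projections onto $B_1,\ldots,B_c$. It shows that the $c$ components of $e_0$ are linearly independent modulo $\iota(E_Y)$. If all blocks of $T$ have length $1$, the images of the columns of $Y$ are the required $\varepsilon_j$, and (ii) holds.

{\bf Step 4}: $T$ has no longer block. Otherwise, since $c+\dim E_Y\le3$, we have $c=1$, and $Y$ is a single Jordan block of length $2$. In this case $\iota$ is also injective on linear forms. Let $M$ consist of the nilpotent blocks of length $2$, of $\iota(Y)$ and of $T$. Then $E=ke_0\oplus E_M$, and $M$ is narrow of kind (D) with $h\ge2$.

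The projection onto $B_1$ shows that $\Kc\ne0$, so $I$ does not have a linear resolution. By Proposition \ref{deform} and Lemma \ref{known}(i), the ring $\tilde R$ is Koszul. It is defined by
\[
W(\tilde x,\tilde y)+\tilde xL+(\tilde xa_i-\tilde yb_i:1\le i\le h),\qquad b_i\in L .
\]
Setting all variables other than $\tilde x,\tilde y,a_1,a_2,b_1,b_2$ equal to zero exhibits the ring of Lemma \ref{MM} as a retract of $\tilde R$. This contradicts Lemma \ref{known}(ii).
\end{proof}

\section{Applications to Betti numbers and the LG-quadratic property}
\label{sect_application}

We first treat the ideals to which Theorem \ref{main} does not apply. This case is essentially contained in \cite[Section 3]{HMMS}, \cite{Mas} and \cite[Section 3]{MM1}.

\begin{prop}
\label{other_primes}
Let $I$ be an ideal of height two generated by quadrics. If $I$ is not contained in an ideal generated by two linear forms, then $R$ is LG-quadratic.
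\end{prop}
\begin{proof}
If $I=(q_1,q_2)$, use Caviglia's deformation $(t_1^2+q_1,\ t_2^2+q_2)$, with new variables $t_i$; see \cite[Section 2]{Mas}. So let $g\ge3$, and let $\qq\supseteq I$ be a prime of height two. Since $I$ properly contains a complete intersection of two quadrics, $\qq$ has degree at most $3$. If $\qq$ contains no linear form, it defines a variety of minimal degree. It is then generated by three quadrics and has a linear resolution \cite{EH}. So $I=\qq$, and Lemma \ref{known}(iv) applies.

Otherwise $\qq=(x,q)$, with $x$ linear and $q\notin(x)$ a quadric. We may choose $q$ so that $I=xL+(q)$, where $L$ is generated by linear forms. In suitable coordinates $xL$ is a monomial ideal, with associated primes $(x)$ and $L$. If $q\in L$, then $xL:q=(x)$, and a mapping cone shows that $I$ has a linear resolution. If $q\notin L$, then $q$ is regular on $S/xL$. Hence $t$ is regular on the G-quadratic ring $S[t]/(xL,\ t^2+q)$, and the quotient is $R$.
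\end{proof}

Next we compute the Betti numbers of the two exceptional families.

\begin{lem}
\label{Betti}
Let $W=0$, $N=\coker X$ and $\tau=1-t$. For the ideal \eqref{eq_two},
\[
K_N=\tau^4+3\tau^{s+4}-2\tau^{s+5},\qquad \Pc_R=(1+2t)(1+t)^{s+3}-t^2(1+t).
\]
For the ideal \eqref{eq_three},
\[
K_N=5\tau^6-3\tau^7,\qquad \Pc_R=1+8t+22t^2+35t^3+33t^4+16t^5+3t^6 .
\]
\end{lem}
\begin{proof}
By \eqref{eq_pieces} and \eqref{eq_P}, we have $\reg_SN\le1$, and $K_N$ equals $\tau^4+(1+2t)\tau^{s+4}$ and $(2+3t)\tau^6$, respectively. Put $\sigma_j(t)=\sum_i\dim\Tor_i^S(N,k)_{i+j}\,t^i$. Then
\[
\Pc_N=\sigma_0+\sigma_1,\qquad K_N(-t)=\sigma_0(t)-t\sigma_1(t).
\]
So it suffices to find $\sigma_0$.

Use the variables of \eqref{eq_uv}, and let $f_1,f_2$ be the generators of $N$. The space $N_1$ has a basis formed by the elements $u_jf_1=-v_jf_2$ and $z_jf_1$, while $v_jf_1=u_jf_2=z_jf_2=0$. By the Koszul complex, $\Tor_i^S(N,k)_i$ is the space of pairs $(\alpha,\beta)$ in $\bigwedge^iS_1$ such that
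\[
\partial_{u_j}\alpha=\partial_{v_j}\beta,\qquad\partial_{z_j}\alpha=0\qquad\text{for all $j$},
\]
where $\partial_u$ is the contraction with the dual of the variable $u$. These equations are homogeneous in the variables of each block.

In positive degree in the $z_j$, they say that $\alpha=0$ and that $\beta$ involves no $v_j$. This contributes $(1+t)^c((1+t)^s-1)$ to $\sigma_0$.

In degree zero in the $z_j$, applying $\partial_{u_j}$ and $\partial_{v_j}$ shows that no monomial of $\alpha$ or $\beta$ contains both $u_j$ and $v_j$. Fix the set of $i$ blocks that occur, and encode $v_j$ by $0$ and $u_j$ by $1$. The coefficients of $(\alpha,\beta)$ then form a function on $\{0,1\}^{i+1}$, where the first coordinate is $0$ for $\alpha$ and $1$ for $\beta$. The equations say that this function is invariant under exchanging the first coordinate with any other. So it is symmetric, and such functions form a space of dimension $i+2$. Altogether,
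\[
\sigma_0=\sum_i(i+2)\binom ci t^i+(1+t)^c\big((1+t)^s-1\big).
\]
For $c=2$ we obtain
\[
\sigma_0=(1+t)(1+3t)+(1+t)^{s+2},\qquad \sigma_1=t(1+t)\big((3+2t)(1+t)^{s+1}-3-t\big).
\]
For $c=3$, where $s=0$, we obtain
\[
\sigma_0=2+9t+12t^2+5t^3,\qquad\sigma_1=10t^2+30t^3+33t^4+16t^5+3t^6 .
\]
The formulas for $\Pc_R$ now follow from Lemma \ref{coker}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{application}]
{\bf For (ii)}: suppose that $R$ is Koszul but not LG-quadratic. By Proposition \ref{other_primes}, Theorem \ref{main} applies. By Proposition \ref{LG} we have $c\ge2$, so Lemma \ref{explicit} gives \eqref{eq_two} or \eqref{eq_three}.

Conversely, these ideals define Koszul algebras by Lemma \ref{explicit} and Theorem \ref{main}. To see that they are not LG-quadratic, we compare Hilbert series, as Conca did for \eqref{eq_Conca}. Adding the $d$ variables of $W$ multiplies $K_N$ by $\tau^d$. So by Lemmas \ref{coker} and \ref{Betti}, the polynomial $(K_R-\tau^2)/t$, written in powers of $\tau$, has a coefficient equal to $-2$ or $-3$.

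If $R$ were LG-quadratic, then passing to an initial ideal and polarizing would give a squarefree quadratic monomial ideal $J$ of height two whose quotient has the same polynomial $K_R$. Let $x,y$ be variables with $J\subseteq(x,y)$. Among the other variables $z$, let $p$, $q$ and $n$ count those with $xz\in J$, with $yz\in J$, and with at least one of these properties. Sorting the monomials outside $J$ according to which of $x,y$ divide them gives
\[
(K_R-\tau^2)/t=\tau^{p+1}+\tau^{q+1}+\epsilon(\tau^n-\tau^{n+1}),
\]
where $\epsilon=0$ if $xy\in J$ and $\epsilon=1$ otherwise. All coefficients here are at least $-1$, a contradiction.

{\bf For (i)}: height, Betti numbers and the Koszul property are unchanged by field extensions, so we may assume that $k$ is algebraically closed. The bound holds for LG-quadratic algebras. By (ii), it remains to consider \eqref{eq_two} and \eqref{eq_three}. We compare polynomials coefficientwise.

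Let $R_0$ be the corresponding ring with $W=0$. It is defined by $g_0=s+5$ or $g_0=8$ quadrics, and Lemma \ref{Betti} gives $\Pc_{R_0}\le(1+t)^{g_0}$. Adding the variables of $W$ multiplies $\Pc_N$ by $(1+t)^d$, and $g=g_0+2d$. By Lemma \ref{coker},
\begin{align*}
\Pc_R&=(1+t)^d\,\Pc_{R_0}+(1+t)\big((1+t)^d-1\big)\\
&\le(1+t)^{g_0+d}+(1+t)^{g_0+d}\big((1+t)^d-1\big)=(1+t)^g .\qedhere
\end{align*}
\end{proof}

\begin{rem}
By Theorem \ref{application} and \cite{Mas}, a Koszul algebra defined by five quadrics that violates \eqref{eq_ACI} would have to have codimension three.
\end{rem}

\begin{rem}
\label{no_filtration}
Koszul algebras without a Koszul filtration are known; see \cite{CTV}, \cite{BNTW}. The ring $R$ of Proposition \ref{three} is such an example in codimension two.

Indeed, let $l\in P_1$ be nonzero. Then $lR_1=P_2$, so $0:l$ contains only three independent linear forms. But $R/(0:l)$ has finite length and $\dim R=4$, so $0:l$ is not generated by linear forms. Hence no such $(l)$ belongs to a Koszul filtration. On the other hand, each nonzero member of a Koszul filtration contains a member $(l')$ generated by one nonzero linear form, and $0:l'$ is again a member. Here $l'\notin P$, so $P_2\subseteq0:l'\subseteq P$. Then $0:l'$ contains a member $(l)$ with $0\ne l\in P_1$, which is impossible.
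\end{rem}

\end{document}
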